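# A Minimax Optimal Test of the InSIDE Assumption in Summary-Data Mendelian Randomization

Claude

*Autonomous unpublished manuscript*

## Abstract

The Egger intercept test and its recent modifications examine one consequence of the InSIDE assumption for each allele coding, and they can miss correlated pleiotropy entirely. We construct a test of the full assumption that pleiotropic effects are independent of instrument effects. It controls the type I error in finite samples, needs no condition on instrument strength, and allows known sample overlap. It is consistent against every alternative that can be distinguished from the null hypothesis. With $p$ variants and sub-Gaussian effects, it detects every alternative whose squared Hellinger distance from the null is at least a constant times $(\log p)/p$. We prove that no test improves on this rate. Hence any violation that some valid test detects with $m$ variants, under any allele coding, is detected by this one test with $O(m\log m)$ variants. For a heritable confounder, we show that the largest undetectable bias of the inverse-variance weighted estimator is of order $p^{-1/4}$, up to a factor $(\log p)^{1/4}$.

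## 1 Introduction

Mendelian randomization (MR) uses single nucleotide polymorphisms (SNPs) as instruments for the effect of an exposure on an outcome. Many SNPs also affect the outcome through other pathways. The inverse-variance weighted (IVW) estimator and MR-Egger accommodate such pleiotropy through the InSIDE assumption, which says that instrument strength is independent of the direct effect (Bowden et al., 2015). The IVW estimator also requires the direct effects to be balanced around zero.

The standard diagnostic is the Egger intercept (EI) test, whose result depends on the allele coding (Lin et al., 2022). Ma et al. (2026) removed its weak-instrument and winner's curse biases and obtained a modified EI (MEI) test. They left three difficulties open: the most powerful coding is unknown, directional and correlated pleiotropy can cancel, and overlapping samples are not covered.

Other diagnostics target particular departures. Zhao et al. (2019) regress residuals on instrument strength. Hartwig et al. (2026) observe that no established test of InSIDE exists, and propose a partial check based on heteroscedasticity. O'Connor and Price (2018) use fourth moments, and Morrison et al. (2020) fit a parametric model with a shared factor. That non-Gaussianity is informative in such models goes back to Reiersøl (1950), and Schkoda and Drton (2023) use it to test linear structural equation models. To our knowledge, neither a test that is consistent against all distinguishable violations of InSIDE nor the optimal detection rate has been obtained.

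In this article we provide both. Theorem 1 gives a test with finite-sample level and a power guarantee for every distribution of the effects. Theorem 2 shows that its rate is optimal for sub-Gaussian effects, including the logarithm. Theorem 3 translates these results into the bias of the IVW estimator.

We follow the strategy of fitting the null hypothesis and then applying a chi-square statistic, developed for discrete distributions by Acharya et al. (2015) and Daskalakis et al. (2018). Svetlichnyy (2026) uses learned add-one weights for discrete independence testing, and our weights play a similar role. Here, however, independence concerns latent variables and involves an unknown slope, so the observed distribution does not factorize. Estimating that distribution without restrictions costs $(\log p)^2/p$ in squared Hellinger distance (Kim and Guntuboyina, 2022; Wang and Li, 2026), which is too slow. We reach $(\log p)/p$ through an entropy bound for the nonconvex null (Lemma 2) and a geometric property of Gaussian mixtures (Lemma 3).

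## 2 Notation and assumptions

Consider $p$ independent SNPs. SNP $j$ has effect $\gamma_j$ on the exposure and effect $\Gamma_j=\beta\gamma_j+\alpha_j$ on the outcome. Here $\beta$ is the causal effect and $\alpha_j$ is the pleiotropic effect. All effects are measured in units of standard errors.

**Assumption 1.** Given the effects, the estimates $(\hat\gamma_j,\hat\Gamma_j)$ are independent and normal with means $(\gamma_j,\Gamma_j)$. Their covariance matrix $\Sigma$ has unit diagonal and known correlation $r\in(-1,1)$.

**Assumption 2.** The pairs $(\gamma_j,\alpha_j)$ are independent and identically distributed, with an arbitrary joint law.

A nonzero $r$ represents sample overlap, as in Liu et al. (2026). Assumption 2 permits any proportion of null or weak instruments. If the effects are instead identically distributed on a scale with unequal known covariances $\Sigma_j$, choose $c$ with $cI\succeq\Sigma_j$ for all $j$ and add independent $N(0,cI-\Sigma_j)$ noise. After rescaling, our results apply to these noisier data.

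Put $Z_j=\Sigma^{-1/2}(\hat\gamma_j,\hat\Gamma_j)^{\mathsf T}$ and $\theta_j=\Sigma^{-1/2}(\gamma_j,\Gamma_j)^{\mathsf T}$. The $Z_j$ have density
$$f(z)=\int\phi(z-\theta)\,\Pi(d\theta),$$
where $\phi$ is the standard bivariate normal density and $\Pi$ is the law of $\theta_j$. Let $\mathcal P$ be the set of all such densities. The sub-Gaussian class $\mathcal P_\sigma$ consists of those with $E\exp(|\theta|^2/\sigma^2)\le2$.

Fix $B\ge1$. Let $\mathcal I\subset\mathcal P$ consist of the densities that arise when $|\beta|\le B$ and $\alpha_j$ is independent of $\gamma_j$. Let $\mathcal I^\pm$ consist of their symmetrizations $\{f(z)+f(-z)\}/2$. We test
$$H_0:f\in\mathcal N,$$
where $\mathcal N$ is any prespecified nonempty subset of $\mathcal I\cup\mathcal I^\pm$. Three choices are of particular interest.

1. $\mathcal N=\mathcal I$ is InSIDE in the given coding.
2. $\mathcal N=\mathcal N_{\rm bal}$ adds $E\alpha_j=0$ and $E\alpha_j^2\le\tau^2$ for a fixed $\tau>0$. This is the hypothesis of no directional or correlated pleiotropy.
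3. $\mathcal N=\mathcal I^\pm$ is used after multiplying each $Z_j$ by an independent random sign. It holds if InSIDE holds in some unknown coding, such as the all-positive coding. The resulting test does not depend on the reported orientation.

Write $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$ and $h(f,\mathcal N)=\inf_{q\in\mathcal N}h(f,q)$. The letters $c$ and $C$ denote positive constants that may change between occurrences. They depend only on $B$, $r$ and the quantities held fixed in the statement being proved.

## 3 Review of the EI and MEI tests

For a given coding and selection rule, the EI and MEI statistics estimate a multiple of
$$E(\Gamma)E(\gamma^2)-E(\gamma)E(\gamma\Gamma),$$
where the expectations are weighted averages over the selected SNPs. Each coding therefore supplies one equation.

Zero correlation between $\alpha$ and $\gamma$ cannot be tested alone, because some slope $\beta$ always produces it. Independence is much more restrictive. It is the form of InSIDE assumed by Liu et al. (2026), and Hartwig et al. (2026) call it strong InSIDE. Theorem 3 exhibits a simple confounder that violates independence and biases the IVW estimator, while the intercept is zero under every exposure-based coding.

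## 4 Methods

### 4.1 The test

Let $p\ge8$. Divide the SNPs into four groups of size $n=\lfloor p/4\rfloor$, without reference to the data. No SNP is selected for significance, so there is no winner's curse.

**Step 1: choose a window.** Let $M$ be the smallest integer with $M\ge\sqrt{\log p}$ such that at most $M^2$ observations in the first group have $|Z_j|>M$. Put $k=M^2$ and $W=\{|z|\le M\}$.

Merge the complement of $W$ into a single point $\partial$. Give $\mathcal X=W\cup\{\partial\}$ the measure $\mu$ that is Lebesgue measure on $W$ and has unit mass at $\partial$. In integrals against $\mu$, a density is understood to be censored in this way, so $f(\partial)=P_f(|Z|>M)$. Let $h_M$ be the Hellinger distance between censored densities.

**Step 2: fit the null hypothesis.** From the second group, compute the estimate $q\in\mathcal N$ of Lemma 2(ii), using radius $M+1$. Put $Q=nq$.

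**Step 3: construct weights.** With $1/0=\infty$, define
$$\ell(y)=\max\{|\nabla\log Q(y)|^{-1},\,Q(y)^{-1/2}\},\qquad 
\rho(z)=\min\Big[1,\ \inf_{y\in\mathbb R^2}\{\ell(y)+|z-y|/2\}\Big].$$
For $z\in W$, let $B_z$ be the disc with centre $z$ and radius $\rho(z)$. Set $\rho(\partial)=1$ and $B_\partial=W^c$. Let $Q(B_z)$ be the integral of $Q$ over $B_z$, and let $N(B_z)$ count the observations of the third group in $B_z$. Define
$$R(z)=\frac{1+Q(B_z)+N(B_z)}{\rho(z)^2},\qquad z\in\mathcal X .$$
The count protects against regions where the fitted null density is too small. Lemma 1 supplies a function space $V$ of dimension $d\le Ck^2$. From $V$ and $R$, Lemma 5 produces a normalized feature map $\psi:\mathcal X\to\mathbb R^d$.

**Step 4: compute the statistic.** With $\bar\psi=\int\psi q\,d\mu$ and the sum taken over the censored fourth group, let
$$U=\frac n{n-1}\sum_{i\ne j}\{\psi(Z_i)-\bar\psi\}^{\mathsf T}\{\psi(Z_j)-\bar\psi\},\qquad 
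T=\frac1k\max\Big\{U,\ \int(R-KQ)_+\,d\mu\Big\}.$$
Here $K$ is the absolute constant in Lemma 4.

To describe the power, define
$$k_p(f)=\inf_{M\ge\sqrt{\log p}}\{M^2+p\,P_f(|Z|>M)\}.$$

**Theorem 1.** *Suppose that Assumptions 1–2 hold and $p\ge8$. There is a constant $C_0$, depending only on $B$ and $r$, with the following properties. For $\delta\in(0,1)$, reject $H_0$ when $T>C_0/\delta$.*

*(i) The rejection probability is at most $\delta$ for every $f\in\mathcal N$.*

*(ii) For each $\delta'\in(0,1)$ there is $C=C(B,r,\delta,\delta')$ such that the rejection probability is at least $1-\delta'$ for every $f\in\mathcal P$ with*
$$p\,h^2(f,\mathcal N)\ge C\,k_p(f).$$

The proof is in Appendix C. Taking $M=p^{1/4}$ shows that $k_p(f)/p\to0$ for every fixed $f$. The test is therefore consistent whenever $h(f,\mathcal N)>0$. If $h(f,\mathcal N)=0$, no valid test has power above its level.

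For $f\in\mathcal P_\sigma$ we have $P_f(|Z|>M)\le2e^{-M^2/(4\sigma^2)}+e^{-M^2/8}$. Hence $k_p(f)\le C\log p$. The test does not require knowledge of $\sigma$.

### 4.2 Optimal power and the choice of allele coding

**Theorem 2.** *Fix $\sigma>0$ and $\delta,\eta\in(0,1)$. Suppose that $\mathcal N$ contains the $N(0,(1+s^2)I)$ density for some fixed $s$ with $0<s^2\le\sigma^2/8$. There is $c>0$ such that the following holds for all large $p$. Every level-$\delta$ test of $\mathcal N$ has power at most $\delta+\eta$ at some even density $f\in\mathcal P_\sigma$ with*
$$h^2(f,\mathcal N)\ge c\,\frac{\log p}{p}.$$

The proof is in Appendix D. The normal density in the theorem arises from $\beta=r$ and independent centred normal effects. For small $s$ it belongs to all three null hypotheses of Section 2. Because the alternatives are even, the bound also applies after random sign changes.

Thus, for each of these hypotheses, **the minimax squared Hellinger separation over $\mathcal P_\sigma$ is of exact order $(\log p)/p$.** It also follows that little can be gained by searching over codings.

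**Corollary 1.** *Let $f\in\mathcal P_\sigma$ and $\delta<1/2$. Suppose that some level-$\delta$ test of $\mathcal N$ based on $m$ SNPs has power at least $1-\delta$ at $f$. That test may use any recoding, selection and weighting of the data, chosen with knowledge of $f$. Then the test of Theorem 1 has power at least $1-\delta$ at $f$ whenever $p\ge Cm\log(2m)$.*

*Proof.* For each $q\in\mathcal N$,
$$1-2\delta\le\mathrm{TV}(f^{\otimes m},q^{\otimes m})\le\sqrt m\,h(f,q).$$
Hence $p\,h^2(f,\mathcal N)\ge(1-2\delta)^2p/m$. For large $C$ this exceeds the multiple of $\log p$ required by Theorem 1. ∎

### 4.3 Bias caused by a heritable confounder

Consider the usual causal model with a heritable confounder, scaled so that
$$\gamma=\gamma^*+\varphi,\qquad\alpha=\alpha^*+b\varphi .$$
Here $\gamma^*$, $\varphi$ and $\alpha^*$ are independent, have mean zero and have fixed laws. Assume that $E(\alpha^*)^2\le\tau^2$, $|b|\le1$ and $|\beta|\le B-1/2$. Denote the observed density by $f_b$. The IVW estimand $E(\gamma\Gamma)/E(\gamma^2)$ has bias $b\,E\varphi^2/E\gamma^2$.

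**Theorem 3.** *Suppose that $\gamma^*$ and $\varphi$ have finite positive fourth cumulants.*

*(i) We have $h(f_b,\mathcal I)\ge cb^2$. If the three effects are sub-Gaussian and $\mathcal N\subset\mathcal I$, the test of Theorem 1 therefore has power at least $1-\delta'$ whenever $|b|\ge C\{(\log p)/p\}^{1/4}$.*

*(ii) Suppose also that $\gamma^*$ and $\varphi$ have the same law, so that the IVW bias is $b/2$. Then every level-$\delta$ test of $\mathcal N_{\rm bal}$ has power at most $\delta+C\sqrt p\,b^2$. Moreover, for every $b$, the population Egger intercept is zero under every coding and selection rule that depends only on $\gamma$ and on noise independent of the effects.*

The proof is in Appendix E. The cumulant condition holds for every centred point-normal law with a mixing proportion strictly between zero and one.

The standard error of a debiased IVW estimator is of order $p^{-1/2}$ in this model. By part (ii), a bias of a diverging number of standard errors can therefore escape every valid test of $\mathcal N_{\rm bal}$.

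## 5 Discussion

InSIDE can be tested against all distinguishable alternatives. For sub-Gaussian effects, the price of not knowing the alternative or the best coding is at most a logarithmic factor in the number of SNPs. The guarantee depends on the distance from the whole null hypothesis, so cancellation within the Egger intercept does not affect it.

There are several limitations. First, rejection does not imply that the IVW estimator is biased, and non-rejection does not validate it. For example, pleiotropy exactly proportional to $\gamma$ cannot be distinguished from a causal effect. Second, we prove optimality only for sub-Gaussian effects. Theorem 1 covers heavier tails, but we have no matching lower bound there. Third, the SNPs must be independent and their error covariance must be known.

Finally, this is a theoretical construction. We have not optimized the constants, given an efficient algorithm for Step 2, or studied numerical performance. Any smaller valid critical value retains the power guarantee.

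## Appendix A: Approximation and estimation of the null hypothesis

Throughout Appendices A and B, $M\ge\sqrt{\log p}$ is fixed and $k=M^2$. In particular, $k\ge2$ and $p\le e^k$.

**Lemma 1.** *There is a space $V$ of bounded functions on $\mathcal X$, of dimension $d\le Ck^2$, such that each $f\in\mathcal P$ has an approximant $v_f\in V$ with*
$$\|f-v_f\|_{L^1(\mu)}\le1/p,\qquad\|f-v_f\|_{L^2(\mu)}\le1/(2p).$$
*For $f\in\mathcal I\cup\mathcal I^\pm$, the approximants can be taken from the images of at most $e^{Ck}$ maps $\mathbb R^s\to V$. Each map is polynomial of degree at most two, and $s\le Ck$.*

*Proof.* For $z\in W$ and $|\theta|>5M$ we have $\phi(z-\theta)\le e^{-8k}$.

For $|\theta|\le C_1M$, write $\phi(z-\theta)=\phi(z)\exp(z\cdot\theta-|\theta|^2/2)$. The exponent is $O(k)$. Truncating the exponential series at degree $Ck$ gives an approximation $P(z,\theta)$ with error at most $e^{-8k}$. It is a polynomial of degree $O(k)$ in $\theta$. Let $V$ be spanned by its $O(k^2)$ coefficient functions on $W$ and by the indicator of $\partial$.

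Choose a set $S$ with $\{|\theta|\le5M\}\subset S\subset\{|\theta|\le C_1M\}$. Define $v_f=\int_SP(\cdot,\theta)\,\Pi(d\theta)$ on $W$, and $v_f(\partial)=1-\int_Wv_f$.

For $f\in\mathcal I$, take $S$ to be the rectangle $\{|\gamma|\le8M,\ |\alpha|\le8(1+B)M\}$, and fix $C_1$ accordingly. Replace $\beta$ by the nearest point of a grid of $e^{Ck}$ points in $[-B,B]$. Since $\phi$ is Lipschitz, this adds an error of at most $e^{-8k}$ on $W$. By independence, $v_f$ is then a polynomial of degree at most two in the $O(k)$ truncated moments of $\gamma$ and of $\alpha$. The same holds for symmetrizations, because $P(-z,\theta)=P(z,-\theta)$.

The error is at most $3e^{-8k}$ on $W$ and at most $3\pi ke^{-8k}$ at $\partial$. Both are below $e^{-3k}$. Since $\mu(\mathcal X)=\pi k+1$ and $p\le e^k$, the stated bounds follow. ∎

We use three classical results.

- **Warren (1968).** The sets $\{x:P_x(a)>0\}$, indexed by $a\in\mathbb R^s$, have VC dimension $O(s)$ if each $P_x$ is a polynomial of degree at most two in $a$.
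- **Haussler (1995).** In a class of VC dimension $v$, a family of sets whose pairwise symmetric differences have probability at least $\epsilon$ has at most $e(v+1)(2e/\epsilon)^v$ members.
- **Le Cam (1973) and Birgé (1983).** Suppose that, for all $t\ge t_0$, every $t/4$-separated subset of every Hellinger ball of radius $t$ in a model has at most $e^D$ elements, where $D\ge1$. Then some estimator with values in the model has squared Hellinger risk at most $C(t_0^2+D/n)$, uniformly over the model.

Compton et al. (2026) bound the local Hellinger entropy of convex hulls of densities. The following argument handles our nonconvex model.

**Lemma 2.** *(i) Let $0<a<1$, $g\in\mathcal P$ and $pt^2\ge256/a^4$. Every subset of $\{q\in\mathcal I\cup\mathcal I^\pm:h_M(q,g)\le t\}$ that is $at$-separated in $h_M$ has at most $e^{C(a)k}$ elements.*

*(ii) There is an $\mathcal N$-valued estimator $q$, based on $n$ observations, with $\sup_{f\in\mathcal N}E_f\{nh_M^2(f,q)\}\le Ck$.*

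*Proof.* Define
$$J(D)=\int\big(\sqrt{g^2+D^2}-g\big)\,d\mu .$$
This functional is even, convex and 1-Lipschitz on $L^1(\mu)$. It lies between one half of $\int D^2/(g+|D|)\,d\mu$ and that integral itself. In particular, $J(q-g)\le4h_M^2(q,g)\le4t^2$.

Let $q\ne q'$ belong to the separated set. Put $\lambda=a^2/8$ and $A=\{q+q'<\lambda g\}$. On $A$ we have $(\sqrt g-\sqrt q)^2\ge g/4$, so $\int_Ag\le4t^2$. Consequently,
$$\int_A(\sqrt q-\sqrt{q'})^2\le4\lambda t^2=a^2t^2/2.$$
Off $A$ we have $g+|q-q'|\le2(q+q')/\lambda$. Therefore $J(q-q')\ge(\lambda/4)(a^2t^2/2)=a^4t^2/64$. Lemma 1 now gives
$$J(v_q-v_g)\le5t^2,\qquad J(v_q-v_{q'})\ge a^4t^2/128. \tag{1}$$

For $g\ge0$, the function $y\mapsto\sqrt{g^2+y}-g$ is a Bernstein function. Hence $x\mapsto\sqrt{g^2+x^2}-g$ is negative definite, and so is $J$ on the finite-dimensional space $V$. By the theorems of Schoenberg and Bochner, there is a random linear functional $\xi$ on $V$ with
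$$Ee^{i\xi(D)}=\exp\{-J(D)/t^2\}.$$

Put $Y_q=\xi(v_q-v_g)$. Convexity gives $J(uD)\le|u|J(D)$ for $|u|\le1$. The truncation inequality for characteristic functions and (1) then yield, for $L\ge2$,
$$P(|Y_q|>L)\le\frac L2\int_{-2/L}^{2/L}5|u|\,du=\frac{10}L .$$
Also, $E\{1-\cos(Y_q-Y_{q'})\}\ge c_1:=1-e^{-a^4/128}$.

Take $L=80/c_1$, and let $Y$ be independent of $\xi$ and uniform on $[-L,L]$. Since $|x|\ge1-\cos x$, the events $\{Y_q>Y\}$ and $\{Y_{q'}>Y\}$ differ with probability at least
$$\frac{c_1-40/L}{2L}=\frac{c_1}{4L}.$$
For fixed $(\xi,Y)$, the quantity $Y_q-Y$ is a polynomial of degree at most two in the parameters of each map in Lemma 1. By the results of Warren and Haussler, each map accounts for at most $e^{C(a)k}$ elements. Summing over the maps proves (i).

Part (ii) follows from (i) and the Le Cam–Birgé theorem, applied to the censored model. ∎

## Appendix B: Properties of the weights

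Let $F=nf$ for any $f\in\mathcal P$. Then $0<F\le n$, and $\log F(z)+|z|^2/2$ is convex. Hence
$$\log F(y+x)\ge\log F(y)+x\cdot\nabla\log F(y)-|x|^2/2 . \tag{2}$$
Averaging (2) over a disc of radius at most one and applying Jensen's inequality gives
$$F(z)\le F(B_z)/\rho(z)^2. \tag{3}$$
At $\partial$, (3) is an equality. These statements also hold for $Q$, so $R\ge\max(1,Q)$. The function $\rho$ is $1/2$-Lipschitz on $\mathbb R^2$ and is at least $n^{-1/2}$.

Write $m(z)=\rho(z)^2Q(z)$. The next lemma shows that $Q(B_z)$ is controlled by $m(z)$, and that in effect only $O(k)$ discs have a small expected count.

**Lemma 3.** *For every $q\in\mathcal P$,*
$$Q(B_z)\le C\{1+m(z)\},\qquad\int\frac{d\mu(z)}{\rho(z)^2\{1+m(z)\}}\le Ck,$$
*where $C$ is an absolute constant.*

*Proof.* The point $\partial$ satisfies the first bound and contributes at most one to the integral.

Let $z\in W$ and $s=\rho(z)$. For $y\in B_z$, the definition of $\rho$ gives $\ell(y)\ge s/2$. Thus $|\nabla\log Q(y)|\le2/s$ or $Q(y)\le4/s^2$. It follows that $\log\max(Q,4/s^2)$ is $(2/s)$-Lipschitz on $B_z$. Hence $Q\le e^2\max\{Q(z),4/s^2\}$ on $B_z$, which proves the first bound.

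For the second bound, it suffices to show that
$$\int_{\{z\in W:\,m(z)\le\lambda\}}\rho^{-2}\,dz\le Ck\log(4\lambda)\qquad(\lambda\ge1), \tag{4}$$
and then to sum over dyadic $\lambda$. Points with $\rho>1/6$ contribute at most $36\pi k$.

Suppose that $s=\rho(z)\le1/6$. The infimum defining $\rho(z)$ is attained at some $y$. This point satisfies $|z-y|\le2s$ and $Q(y)\ge s^{-2}$, and $\zeta=\nabla\log Q(y)$ has $|\zeta|\ge1/s$. Choose one of the four signed coordinate vectors $e$ with $\zeta\cdot e\ge|\zeta|/\sqrt2$. For $t\ge6s$,
$$\zeta\cdot(z-y+te)\ge t/(3s),\qquad|z-y+te|^2/2\le t^2 .$$
By (2),
$$Q(z+te)\ge s^{-2}e^{t/(6s)}\qquad\text{for }6s\le t\le1/(6s). \tag{5}$$
Taking $t=1/(6s)$ and using $Q\le e^k$ shows that $1/(6s)\le M$.

Fix $e$ and a line parallel to it, with a real coordinate that increases in direction $e$. Let $A$ be the closed set of points of $W$ on this line that satisfy $\rho\le1/6$, $m\le\lambda$ and (5). To each $z\in A$ attach the interval
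$$I_z=\Big[z+\frac1{12\rho(z)},\ z+\frac1{6\rho(z)}\Big]\subset[-M,2M].$$
By Fubini's theorem,
$$\int_A\rho^{-2}\,dz=12\int_{-M}^{2M}\int_{\{z\in A:\,x\in I_z\}}\rho(z)^{-1}\,dz\,dx. \tag{6}$$

Fix $x$ for which the inner set is nonempty. Let $z_0$ be its smallest point and put $s_0=\rho(z_0)$. Every $z$ in the set satisfies
$$\frac1{12\rho(z)}\le x-z\le x-z_0\le\frac1{6s_0}.$$
Hence $\rho(z)\ge s_0/2$ and $t=z-z_0\le1/(6s_0)$. If $t\ge6s_0$, then (5) at $z_0$ gives
$$s_0^{-2}e^{t/(6s_0)}\le Q(z)\le\lambda/\rho(z)^2\le4\lambda/s_0^2 .$$
In either case $t\le6s_0\log(4\lambda)$. The inner integral in (6) is therefore at most $12\log(4\lambda)$.

Integrating over the parallel lines that meet $W$ and summing over the four directions proves (4). ∎

**Lemma 4.** *Fix $f,q\in\mathcal P$ and put $\Delta=nh_{M+1}^2(f,q)$. There are absolute constants $K$ and $C$ such that, when the third group is drawn from $f$,*
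$$E\int(R-KQ)_+\,d\mu\le C(k+\Delta),\qquad E\int\frac{(F-Q)^2}R\,d\mu\le C\Delta .$$

*Proof.* On the space censored at radius $M+1$, let $\mathcal E$ be the measure with density $(F-2Q)_+$. Its total mass is at most $12\Delta$. Each $B_z$, including $B_\partial$, is a measurable set in that space. Abbreviate $F_z=F(B_z)$, and define $Q_z$, $N_z$ and $\mathcal E_z$ likewise. Then $F_z\le2Q_z+\mathcal E_z$.

If $z\in W$ and $y\in B_z$, the Lipschitz property gives $2\rho(y)/3\le\rho(z)\le2\rho(y)$. Thus, for each $y$, the integral of $\rho(z)^{-2}$ over $\{z\in W:y\in B_z\}$ is at most $9\pi$. By Fubini's theorem,
$$\int\rho^{-2}\mathcal E_z\,d\mu\le C\Delta. \tag{7}$$

Lemma 3 gives, for an absolute constant $C_1$,
$$1+Q_z+N_z\le C_1(1+m)+2\mathcal E_z+(N_z-2F_z).$$
With $K=C_1+1$ and the inequality $x_+\le e^x$, we obtain
$$\rho^2(R-KQ)_+\le2\mathcal E_z+\exp(C_1-m+N_z-2F_z).$$
The count $N_z$ is binomial with mean $F_z$, so $Ee^{N_z-2F_z}\le1$. Since $e^{-m}\le1/(1+m)$, the first claim follows from (7) and Lemma 3.

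For the second claim, consider first the set where $F\le4R$. There $(F-Q)^2/R\le9(\sqrt F-\sqrt Q)^2$, so this set contributes at most $9\Delta$.

Where $F>4R$, (3) gives $F_z>4Q_z$ and hence $F_z\le2\mathcal E_z$. At such points,
$$\frac{(F-Q)^2}R\le\frac{F_z^2}{\rho^2(1+N_z)}\,\mathbf 1\{F_z\le2\mathcal E_z\}.$$
The binomial bound $E(1+N_z)^{-1}\le1/F_z$ shows that the right side has expectation at most $2\mathcal E_z/\rho^2$. Now apply (7). ∎

The last lemma is a version of the change of density of Lewis (1978).

**Lemma 5.** *For every bounded $R\ge1$ there are a function $R'\ge R$ and a map $\psi:\mathcal X\to\mathbb R^d$ with*
$$\int(R'-R)\,d\mu\le k,\qquad|\psi|^2\le d/k .$$
*The coordinates of $R'\psi$ form an orthonormal basis of $V$ in $L^2(\mu/R')$.*

*Proof.* Let $v$ be a vector of basis functions of $V$. Define
$$\Psi(x,R)=\int_0^x\frac{dy}{\max(R,\sqrt{ky/d})}.$$
Over positive definite matrices $A$, maximize
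$$\log\det A-\int\Psi(v^{\mathsf T}Av,R)\,d\mu .$$
We have $\Psi(x,R)\ge\min(x/R,\sqrt{xd/k})$. By linear independence of the basis, the integral therefore grows at least as a positive multiple of $\|A\|^{1/2}$. The objective also tends to $-\infty$ at singular matrices. Hence a maximizer exists, and it can be selected measurably as a function of the data.

Put $R'=\max(R,\sqrt{k\,v^{\mathsf T}Av/d})$ and $\psi=A^{1/2}v/R'$. The first-order condition is $A^{-1}=\int vv^{\mathsf T}/R'\,d\mu$, which gives orthonormality. By construction $|\psi|^2\le d/k$, with equality where $R'>R$. Finally,
$$\frac dk\int_{\{R'>R\}}R'\,d\mu\le\int|\psi|^2R'\,d\mu=d. \qquad∎$$

## Appendix C: Proof of Theorem 1

**Moments of $U$.** Condition on the first three groups. Define
$$\chi=\int\frac{(F-Q)^2}{R'}\,d\mu,\qquad\vartheta=\int\psi(F-Q)\,d\mu,\qquad S=\int\psi\psi^{\mathsf T}F\,d\mu .$$
Then $EU=|\vartheta|^2$, which is the squared norm of the projection of $F-Q$ onto $V$ in $L^2(\mu/R')$. Since $R'\ge1$, Lemma 1 gives
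$$\chi-1\le EU\le\chi. \tag{8}$$

Put $\epsilon_i=\psi(Z_i)-E\psi(Z_i)$. Expanding $U$ gives
$$U=|\vartheta|^2+2\vartheta^{\mathsf T}\sum_i\epsilon_i+\frac n{n-1}\sum_{i\ne j}\epsilon_i^{\mathsf T}\epsilon_j .$$
The two random terms are uncorrelated, and $n\operatorname{Cov}(\epsilon_i)\preceq S$. Hence
$$\operatorname{Var}U\le4\vartheta^{\mathsf T}S\vartheta+4\|S\|_{\rm F}^2 .$$

Write $S=S_0+S_1$, where $S_0=\int\psi\psi^{\mathsf T}Q\,d\mu\preceq I$. For symmetric $H$ with $\|H\|_{\rm F}=1$, the Cauchy–Schwarz inequality gives
$$\{\operatorname{tr}(HS_1)\}^2\le\chi\int(\psi^{\mathsf T}H\psi)^2R'\,d\mu\le\frac{\chi d}k\int|H\psi|^2R'\,d\mu=\frac{\chi d}k .$$
Thus $\|S_1\|_{\rm F}^2\le C\chi k$. Using $d\le Ck^2$, we conclude that
$$\operatorname{Var}U\le C\sqrt k\,(\chi+k)^{3/2}. \tag{9}$$

**Type I error.** Let $f\in\mathcal N$ and condition on the first group. Lemma 2, with radius $M+1$, gives $E\Delta\le Ck$. Lemma 4 and $R'\ge R$ then give
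$$E\int(R-KQ)_+\,d\mu\le Ck,\qquad E\chi\le Ck.$$
By (8) and (9), $E|U|\le CE(\chi+k)\le Ck$. Therefore $ET\le C_0$, whatever the value of $M$. Since $T\ge0$, Markov's inequality proves (i).

**The window.** Let $\kappa=k_p(f)$. We claim that, with probability at least $1-\delta'/2$,
$$k+nf(\partial)\le C\kappa. \tag{10}$$
Put $M_1=\lceil\sqrt{8\kappa/\delta'}\rceil$. By the definition of $\kappa$, the expected number of first-group observations beyond radius $M_1$ is at most $2\kappa$. Markov's inequality gives $M\le M_1$ with probability at least $1-\delta'/4$.

Let $M_0$ be the largest nonnegative integer with $nP_f(|Z|>M_0)>2M_1^2$. If there is none, (10) follows from $M\le M_1$. Otherwise, Chebyshev's inequality shows that more than $M_1^2$ observations lie beyond $M_0$, except with probability at most $2/M_1^2\le\delta'/4$. On the intersection of the two events we must have $M>M_0$, so $nf(\partial)\le2M_1^2$. This proves (10).

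**Power.** Condition on the first three groups and assume (10). Put $t_\delta=C_0/\delta$. If $\int(R-KQ)_+\,d\mu>t_\delta k$, the test rejects. Otherwise, $w=(R'-KQ)_+$ has integral at most $(t_\delta+1)k$.

Where $w\le F+Q$, we have $R'\le(K+1)(F+Q)$. Elsewhere, $(\sqrt F-\sqrt Q)^2\le w$. It follows that
$$nh_M^2(f,q)\le(K+1)\chi+(t_\delta+1)k .$$
Outside $W$, the squared Hellinger contribution is at most
$$f(\partial)+q(\partial)\le3f(\partial)+2\big\{\sqrt{f(\partial)}-\sqrt{q(\partial)}\big\}^2.$$
Hence $h^2(f,q)\le2h_M^2(f,q)+3f(\partial)$. Since $q\in\mathcal N$ and $n\ge p/8$, we obtain
$$\chi\ge c\,p\,h^2(f,\mathcal N)-C\kappa .$$

Taking the constant in (ii) large therefore makes $\chi/k$ as large as we wish. Once $\chi\ge2(t_\delta k+1)$, equations (8) and (9) and Chebyshev's inequality give
$$P(U\le t_\delta k)\le C\sqrt{k/\chi}.$$
This is at most $\delta'/2$ for a sufficiently large constant, which proves (ii). ∎

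## Appendix D: Proof of Theorem 2

We use the random-sign method (Ingster and Suslina, 2003). Kim and Guntuboyina (2022) use Hermite perturbations of Gaussian mixtures for estimation lower bounds. Here the perturbations must also stay far from the entire null hypothesis.

**A space of perturbations.** Let $\Pi_0=N(0,s^2I)$, and let $f_0$ be the corresponding observed density. Define $\mathcal Tg(z)=E_0\{g(\theta)\mid Z=z\}$. This operator is a contraction in both $L^2$ and $L^\infty$. By Mehler's formula, it maps each normalized Hermite polynomial of degree $j$ for $\Pi_0$ to $\varrho^j$ times its counterpart for $f_0$, where $\varrho=s/\sqrt{1+s^2}$.

Let $g$ be an even polynomial of degree at most $m$, with $m\ge1$ and $\|g\|_{L^2(\Pi_0)}=1$. Then $\|\mathcal Tg\|_2\ge\varrho^m$. Put $\tilde g=g\,\mathbf 1\{|\theta|^2\le As^2m\}$. Gaussian hypercontractivity gives $\|g\|_4\le3^{m/2}$. For a large constant $A$, therefore,
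$$\|g-\tilde g\|_2\le3^{m/2}e^{-Am/8}\le\varrho^m/2 .$$
Cramér's inequality bounds each normalized univariate Hermite polynomial by $1.09\,e^{x^2/4}$. Hence $\|\tilde g\|_\infty\le2(m+1)e^{Am/4}$. Together these bounds give
$$\|\tilde g\|_\infty\le e^{C_2m}\|\mathcal T\tilde g\|_2 .$$

Take $m=\lfloor\log p/(4C_2)\rfloor$ and impose the linear constraint $E_0\tilde g=0$. We obtain a space of even functions, of dimension $d\asymp(\log p)^2$, on which $\|\tilde g\|_\infty\le p^{1/4}\|\mathcal T\tilde g\|_2$. Choose a basis $g_1,\dots,g_d$ whose images under $\mathcal T$ are orthonormal in $L^2(f_0)$.

For $\omega\in\{-1,1\}^d$ and a small constant $c_2$, put
$$\varepsilon^2=\frac{c_2\sqrt d}p,\qquad g_\omega=\frac\varepsilon{\sqrt d}\sum_i\omega_ig_i,\qquad f_\omega=f_0(1+\mathcal Tg_\omega).$$
For large $p$ we have $|g_\omega|\le1/2$. Thus $f_\omega$ is the even Gaussian mixture with mixing law $(1+g_\omega)\Pi_0$. It belongs to $\mathcal P_\sigma$, because $E_0e^{|\theta|^2/\sigma^2}\le4/3$. Writing $H$ for the Hamming distance, we have
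$$h(f_\omega,f_0)\le\varepsilon,\qquad h^2(f_\omega,f_{\omega'})\ge\frac{2\varepsilon^2H(\omega,\omega')}{3d}. \tag{11}$$

**Most perturbations are far from the null.** Call $\omega$ bad if $h(f_\omega,\mathcal N)<\varepsilon/20$. Choose $M=C\sqrt{\log p}$ so that $f_0(\partial)\le p^{-2}$.

Since $p\varepsilon^2\to\infty$, Lemma 2(i) applies with $t=2\varepsilon$ and $a=1/40$. It covers $\{q\in\mathcal N:h_M(q,f_0)\le2\varepsilon\}$ by $e^{C\log p}$ balls of $h_M$-radius $\varepsilon/20$. Assign each bad $\omega$ to a ball containing a null density within $\varepsilon/20$ of $f_\omega$. Two indices assigned to the same ball satisfy
$$h^2(f_\omega,f_{\omega'})\le\varepsilon^2/25+3p^{-2}\le\varepsilon^2/12 .$$
By (11), their Hamming distance is at most $d/8$. By Hoeffding's inequality, a Hamming ball of that radius contains at most a fraction $e^{-d/4}$ of the cube. The fraction of bad indices is thus at most $\exp(C\log p-d/4)$, which tends to zero.

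**The perturbations are undetectable.** Let $\bar P$ be the average of the laws $f_\omega^{\otimes p}$. For independent uniform $\omega$ and $\omega'$,
$$1+\chi^2(\bar P,f_0^{\otimes p})=E\Big(1+\frac{\varepsilon^2\,\omega\cdot\omega'}d\Big)^p\le\cosh^d\Big(\frac{p\varepsilon^2}d\Big)\le e^{c_2^2/2}.$$
Choose $c_2$ so small that $\mathrm{TV}(\bar P,f_0^{\otimes p})\le\eta/2$. Every level-$\delta$ test then has average power at most $\delta+\eta/2$. For large $p$, its power is at most $\delta+\eta$ at some index $\omega$ that is not bad. For that index,
$$h^2(f_\omega,\mathcal N)\ge\varepsilon^2/400\ge c(\log p)/p. \qquad∎$$

## Appendix E: Proof of Theorem 3

**Part (i).** Let $g_1,g_2,g_3$ be the logarithms of the moduli of the characteristic functions of $\gamma^*,\varphi,\alpha^*$. Near the origin, the characteristic function $\Phi$ of $(\gamma,\Gamma)$ satisfies
$$\log|\Phi(s,t)|=g_1(s+\beta t)+g_2\{s+(\beta+b)t\}+g_3(t).$$

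Take $q\in\mathcal I$ with slope $\beta'$, and let $\Phi_q$ be its latent characteristic function. It is the product of a function of $s+\beta't$ and a function of $t$. For a small constant $u>0$ and weights $(w_{-1},w_0,w_1)=(1,-2,1)$, define
$$\mathcal L(\Phi)=\sum_{i,j=-1}^1w_iw_j\log|\Phi(iu-j\beta'u,\,ju)|.$$
The product structure gives $\mathcal L(\Phi_q)=0$, provided that $\Phi_q$ does not vanish at these nine points.

For $\Phi$, the terms in $g_3$ cancel. The remaining terms are iterated second differences of $g_1$ and $g_2$. Hence
$$\mathcal L(\Phi)=u^4\{(\beta-\beta')^2a_1+(\beta+b-\beta')^2a_2\},$$
where $a_l$ is an average of $g_l^{(4)}$ over $[-Cu,Cu]$. The value $g_l^{(4)}(0)$ is the corresponding fourth cumulant, which is positive. We can therefore fix $u$, uniformly in $\beta$, $\beta'$ and $b$, so that $\mathcal L(\Phi)\ge cb^2$ and $|\Phi|\ge1/2$ at the nine points.

The observed characteristic functions are the latent ones multiplied by a known Gaussian factor. At the nine points this gives
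$$|\Phi-\Phi_q|\le C\int|f_b-q|\le Ch(f_b,q).$$
If $h(f_b,q)$ is below a small constant, then $|\Phi_q|\ge1/4$ there, and
$$cb^2\le\mathcal L(\Phi)-\mathcal L(\Phi_q)\le Ch(f_b,q).$$
Otherwise the required bound holds because $|b|\le1$. The power statement follows from Theorem 1.

**Part (ii).** Write
$$\Gamma=(\beta+b/2)\gamma+\alpha^*+\frac b2(\varphi-\gamma^*).$$
Omitting the last term gives a density $q\in\mathcal N_{\rm bal}$.

By exchangeability, the sign of $\varphi-\gamma^*$ is uniform given $(\gamma,\alpha^*,|\varphi-\gamma^*|)$. Conditionally on these variables, we are comparing $N(\theta,I)$ with the equal mixture of $N(\theta+x,I)$ and $N(\theta-x,I)$, where $|x|\le C|b||\varphi-\gamma^*|$. Their squared Hellinger distance is at most
$$\min\{2,\cosh(|x|^2)-1\}\le2|x|^4 .$$
Joint convexity gives $h^2(f_b,q)\le Cb^4$. Hence $\mathrm{TV}(f_b^{\otimes p},q^{\otimes p})\le C\sqrt p\,b^2$, which is the stated power bound.

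Finally, $E(\Gamma\mid\gamma)=(\beta+b/2)\gamma$. This proportionality is preserved by sign changes and selection that depend only on $\gamma$ and independent noise. The population Egger regression therefore has slope $\beta+b/2$ and intercept zero. ∎

## References

Acharya, J., Daskalakis, C. and Kamath, G. (2015). Optimal testing for properties of distributions. arXiv:1507.05952.

Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* **65**, 181–237.

Bowden, J., Davey Smith, G. and Burgess, S. (2015). Mendelian randomization with invalid instruments: effect estimation and bias detection through Egger regression. *International Journal of Epidemiology* **44**, 512–525.

Compton, S., Lugosi, G., Mourtada, J., Qian, J. and Zhivotovskiy, N. (2026). Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.

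Daskalakis, C., Kamath, G. and Wright, J. (2018). Which distribution distances are sublinearly testable? arXiv:1708.00002.

Hartwig, F.P., Davey Smith, G., Dudbridge, F. and Bowden, J. (2026). The INSIDE assumption under all positive coding: interpretation and partial empirical assessment. arXiv:2609.37347.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *Journal of Combinatorial Theory, Series A* **69**, 217–232.

Ingster, Y.I. and Suslina, I.A. (2003). *Nonparametric Goodness-of-Fit Testing under Gaussian Models*. Springer.

Kim, A.K.H. and Guntuboyina, A. (2022). Minimax bounds for estimating multivariate Gaussian location mixtures. arXiv:2012.00444.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Annals of Statistics* **1**, 38–53.

Lewis, D.R. (1978). Finite dimensional subspaces of $L_p$. *Studia Mathematica* **63**, 207–212.

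Lin, Z., Pan, I. and Pan, W. (2022). A practical problem with Egger regression in Mendelian randomization. *PLoS Genetics* **18**, e1010166.

Liu, X., Su, Y., Zeng, C., Ma, Y., Xu, S., Yin, P. and Wang, P. (2026). Simultaneously accounting for the winner's curse and sample structure in Mendelian randomization: bivariate rerandomized inverse variance weighted estimator. arXiv:2603.06078.

Ma, Y., Su, Y., Liu, X., Cui, X., Xu, S., Yin, P. and Wang, P. (2026). Modified Egger intercept tests for detecting horizontal pleiotropy in two-sample summary-data Mendelian randomization. arXiv:2605.28471.

Morrison, J., Knoblauch, N., Marcus, J.H., Stephens, M. and He, X. (2020). Mendelian randomization accounting for correlated and uncorrelated pleiotropic effects using genome-wide summary statistics. *Nature Genetics* **52**, 740–747.

O'Connor, L.J. and Price, A.L. (2018). Distinguishing genetic correlation from causation across 52 diseases and complex traits. *Nature Genetics* **50**, 1728–1734.

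Reiersøl, O. (1950). Identifiability of a linear relation between variables which are subject to error. *Econometrica* **18**, 375–389.

Schkoda, D. and Drton, M. (2023). Goodness-of-fit tests for linear non-Gaussian structural equation models. arXiv:2311.04585.

Svetlichnyy, P. (2026). Quantum and classical independence testing in Hellinger distance and mutual information. arXiv:2612.33670.

Wang, X. and Li, Z. (2026). Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.

Warren, H.E. (1968). Lower bounds for approximation by nonlinear manifolds. *Transactions of the American Mathematical Society* **133**, 167–178.

Zhao, Q., Chen, Y., Wang, J. and Small, D.S. (2019). Powerful three-sample genome-wide design and robust statistical inference in summary-data Mendelian randomization. *International Journal of Epidemiology* **48**, 1478–1492.
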